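\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\rest}{rest}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\profit}{\textsc{Profit}}
\newcommand{\opt}{\textsc{OPT}}
\newcommand{\Top}{\textsc{Top}}
\newcommand{\Rest}{\textsc{Rest}}
\newcommand{\ip}{\textsc{IP-Profit}}
\newcommand{\pb}{\textsc{PB-Profit}}
\newcommand{\sip}{\textsc{SIP-Profit}}
\newcommand{\spb}{\textsc{SPB-Profit}}

\title{A Short Proof that Simple Mechanisms Approximate\\ the Optimal Profit in Multi-item Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit profit maximization for a seller who has several items and private, possibly correlated, production costs. Cai and Zhao proved that the best of three classes of simple mechanisms earns $\frac1{44}$ of the optimal profit when the buyers have matroid-rank valuations over independent items. We give a short, self-contained proof of a stronger statement. Two of their classes suffice, the factor drops from $44$ to $\frac{29}{3}$, and the matroids can be replaced by arbitrary downward-closed constraints. For a single buyer, the factor drops from $11$ to $6$ for constraint-additive valuations and from $6$ to $5$ for additive valuations.

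The proof needs no dual flow, ironing, contention resolution scheme, core-tail decomposition or concentration inequality. We bound the optimal profit by two terms, directly from the incentive constraints. Posted prices cover the first term. A bundle of permits covers the second, by a stopping-time argument of a few lines.
\end{abstract}

\section{Introduction}

We consider a seller who offers $m$ items to $n$ buyers and pays to produce each item she sells. She observes her costs, while the buyers know only their distribution. She commits to a mechanism and wants to maximize expected payments minus expected costs. With zero costs this is multi-item revenue maximization, where optimal mechanisms are already complicated. Private costs add a further difficulty: announcing the costs and then running the best mechanism for them can lose a factor of $\Omega(\log m)$~\cite[Example~1]{CZ19}.

Cai and Zhao~\cite{CZ19} overcame this difficulty with \emph{permits}. A buyer pays for permits before learning anything about the costs. She is then shown cost-dependent item prices and may buy the items for which she holds a permit. Their main theorem says that, for buyers with matroid-rank valuations, the best of sequential item pricing, sequential sale of individual permits, and sequential sale of permit bundles is a $44$-approximation to the optimal profit. For one buyer they obtain a factor of $11$ under any downward-closed constraint, and $6$ for additive valuations.

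We reprove all three results with one elementary argument, which never sells permits individually. In the following statements, values are independent across buyers and items, and the value and cost distributions are otherwise arbitrary.

\begin{theorem}\label{thm:single}
For one buyer with any downward-closed feasibility constraint, the better of item pricing and permit bundling is a $6$-approximation to the optimal profit.
\end{theorem}

\begin{theorem}\label{thm:additive}
For one additive buyer, the better of item pricing and permit bundling is a $5$-approximation to the optimal profit.
\end{theorem}

With several buyers, the argument also removes the matroid assumption.

\begin{theorem}\label{thm:multi}
For any number of buyers with arbitrary downward-closed feasibility constraints, the better of sequential item pricing and sequential permit bundling is a $\frac{29}{3}$-approximation to the optimal profit.
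\end{theorem}

Our mechanisms belong to the classes used in~\cite{CZ19}, so Theorems~\ref{thm:single}--\ref{thm:multi} imply Theorems~1--3 of that paper.

\subsection{Proof Sketch and Techniques}

The proof in~\cite{CZ19} builds a benchmark from a dual flow~\cite{CDW16} and an ex-ante relaxation~\cite{CM16}. It then bounds four terms. These require, in turn, the copies reduction~\cite{CHMS10}, a contention resolution scheme for the intersection of two matroids~\cite{FSZ16}, a mechanism that hides items at random, and a concentration inequality~\cite{Sch03}. We replace this route with three observations.

\paragraph{Any item can be the favorite.} Fix a mechanism. For each buyer type, single out one item, and bound the profit from the other items by the surplus they generate. What is left is a one-item problem. We bound the \emph{positive part} of its profit, so the bound holds however the item is selected. In particular, we can select the item that generates the most surplus in the given mechanism, a choice that does not depend on any prices we post later. The result is a benchmark with two terms, $\Top$ and $\Rest$. A threshold argument bounds $\Top$ by the profit of posted prices.

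\paragraph{Without the favorite, a large surplus needs two independent successes.} Scan the items in order, and stop when the buyer's value for the permits seen so far exceeds $x$. If the surplus outside the favorite item exceeds $2x$, then the scan stops and the unscanned permits are also worth more than $x$. The probability of this is at most the \emph{square} of the probability that the permit bundle sells at price $x$. Integrating over $x$ shows that, for one buyer, $\Rest$ is at most four times the profit of permit bundling.

\paragraph{Markups account for competition.} With several buyers, we mark each item up by a fifth of its contribution to the surplus, after capping each buyer's contributions at her second-largest one. An item that sells earns its markup. An item that stays available makes the permits more valuable, and the stopping argument converts that value into fees. The argument gives up one item per buyer, and the cap keeps this loss small.

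\subsection{Our Contributions}
\begin{itemize}
\item We derive a two-term benchmark for the optimal profit directly from the incentive constraints.
\item We give a bundling lemma that replaces both the core-tail decomposition and the concentration inequality.
\item We extend the multi-buyer theorem to all downward-closed constraints, with deterministic mechanisms and with no continuity, regularity or tie-breaking assumptions.
\end{itemize}

\subsection{Related Work}

The model, the mechanisms and the constant-factor guarantees are due to Cai and Zhao~\cite{CZ19}. We know of no other proof of their theorem. Their work builds on simple mechanisms for revenue maximization~\cite{HN17,LY13,BILW14,RW15,CDW16,CM16,CZ17} and on work about ad auctions~\cite{DPT16}. For one additive buyer and zero costs, Giannakopoulos and Hahn~\cite{GH26} recently obtained a factor of $3$, and Huang~\cite{Huang26} obtained $1+\pi^2/6$. Both improve on our constant in that case. Huang's proof also avoids duality and the core-tail decomposition, by tensorizing measures of variation, and it uses the same integral of a squared tail bound that ends our Lemma~\ref{lem:bundle}. His result does not cover costs, feasibility constraints or competing buyers.

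Several of our steps adapt known ideas. Separating a favorite item from the others is the scheme of~\cite{CDW16,CZ17,CZ19}. Lemma~\ref{lem:one} combines the marginal mechanisms of Hart and Nisan~\cite{HN17} with Myerson's payment formula~\cite{Mye81}. It is a form of the known fact that hiding the cost does not help in selling one item~\cite{Yil99,CZ19}. Lemma~\ref{lem:top-single} is the threshold argument of prophet inequalities~\cite{SC84,CHMS10}. Lemma~\ref{lem:top-multi} uses the vertex-additive thresholds and the analysis of Gravin and Wang~\cite{GW19}, with monopoly profits in place of edge weights. The first-passage argument in Lemma~\ref{lem:bundle} is the one behind the Hoffmann-J{\o}rgensen inequality~\cite{HJ74}. The markups in Lemma~\ref{lem:rest-multi} follow Feldman, Gravin and Lucier~\cite{FGL15}, and such prices were combined with truncation and entry fees in~\cite{CZ17}. To our knowledge, the price-independent choice of the favorite, the form of Lemma~\ref{lem:bundle}, and the cap that joins the two are new. The only external result we invoke beyond elementary analysis is Brouwer's fixed-point theorem.

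\section{Preliminaries}\label{sec:prelim}

Buyer $i\in[n]$ has type $t_i=(t_{ij})_{j\in[m]}$, where the $t_{ij}\in[0,\infty)$ are mutually independent. She is \emph{constraint-additive}: for a downward-closed family $\cF_i\subseteq 2^{[m]}$, her value for a set $S$ is $\max_{X\subseteq S,\,X\in\cF_i}\sum_{j\in X}t_{ij}$. She is \emph{matroid-rank} if $\cF_i$ is a matroid and \emph{additive} if $\cF_i=2^{[m]}$. The cost vector $\vc\in[0,\infty]^m$ is independent of the types, and its coordinates may be correlated. We write $x^+=\max\{x,0\}$ and set $0\cdot\infty=0$. An infinite price means that the item is withheld.

As in~\cite{CZ19}, a mechanism $M$ always gives buyer $i$ a set in $\cF_i$. Let $\pi_{ij}(t_i,\vc)$ be the probability that she receives item $j$ when she reports $t_i$, the others are truthful, and the costs are $\vc$. Let $\bar\pi_{ij}(t_i)=\E_{\vc}[\pi_{ij}(t_i,\vc)]$, and let $P_i(t_i)$ be her expected payment. The mechanism is \emph{Bayesian incentive compatible} (BIC) and \emph{interim individually rational} (IR) if, for all $i,t_i,t_i'$,
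\begin{equation}\label{eq:ic}
t_i\cdot\bar\pi_i(t_i)-P_i(t_i)\ \ge\ \max\big\{0,\ t_i\cdot\bar\pi_i(t_i')-P_i(t_i')\big\}.
\end{equation}
Each item is allocated at most once, so for all $j$ and $\vc$,
\begin{equation}\label{eq:supply}
\sum_i\E_{t_i}[\pi_{ij}(t_i,\vc)]\le 1 .
\end{equation}
The seller earns $\profit(M)=\sum_i\E_{t_i}\big[P_i(t_i)-\E_{\vc}[\vc\cdot\pi_i(t_i,\vc)]\big]$. We write $\opt$ for the supremum of this quantity over all BIC and interim IR mechanisms. Equilibria of indirect mechanisms also satisfy~\eqref{eq:ic}, because a buyer can imitate another type or stay out.

The \emph{monopoly profit} from offering item $j$ to buyer $i$ at cost $\lambda\ge0$ is
\[
g_{ij}(\lambda)=\sup_{p\ge\lambda}\ (p-\lambda)\Pr[t_{ij}>p],\qquad g_{ij}(\infty)=0 .
\]
Approaching $p$ from below shows that $(p-\lambda)^+\Pr[t_{ij}\ge p]\le g_{ij}(\lambda)$ as well.

We make two normalizations. First, if $\{j\}\notin\cF_i$, then $t_{ij}$ does not affect the valuation, and we set it to $0$. Thus a buyer can always take a single item that she values positively. Second, we delete items whose cost is almost surely infinite, and we assume that
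\[
G=\sum_{i,j}g_{ij}(0)<\infty .
\]
Otherwise some $g_{ij}(0)$ is infinite, so offering $j$ to $i$ alone earns unbounded profit and the theorems are trivial. Each $g_{ij}$ is then finite, nonincreasing and $1$-Lipschitz on $[0,\infty)$.

\subsection{The Mechanisms}

The buyers arrive in any fixed order, which we label $1,\dots,n$. Let $R_i$ be the set of items that remain when buyer $i$ arrives.

\begin{itemize}
\item \textbf{Sequential Item Posted Price (SIP).} Buyer $i$ sees $R_i$ and prices $p_{ij}(\vc)$. She buys a set $X\subseteq R_i$ in $\cF_i$ that maximizes $\sum_{j\in X}(t_{ij}-p_{ij}(\vc))$. This is the class CSIP of~\cite{CZ19} with no additional constraint imposed.
\item \textbf{Sequential Permit Bundling (SPB).} Buyer $i$ is first offered all the permits for a fixed fee $\delta_i$. She decides before learning anything about $\vc$ or $R_i$. If she pays, she shops as in SIP. Otherwise she receives nothing.
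\end{itemize}

For one buyer, SIP is called \textbf{item pricing (IP)}, and SPB with item prices $p_j(\vc)=c_j$ is called \textbf{permit bundling (PB)}. All these mechanisms are BIC and interim IR, since each buyer chooses her best option and may decline. We write $\sip$, $\spb$, $\ip$ and $\pb$ for the supremum of the profit in each class. Our bounds hold however the buyers break ties.

\section{Paper Organization}

Section~\ref{sec:benchmark} derives the benchmark. Section~\ref{sec:single} treats one buyer and proves the bundling lemma. Section~\ref{sec:multi} treats several buyers. From Section~\ref{sec:single} it uses only the bundling lemma.

\section{Benchmark for the Optimal Profit}\label{sec:benchmark}

From now on, fix a BIC and interim IR mechanism $M$.

\subsection{One Item at a Time}

Suppose we deduct from a buyer's payment her value for everything except item $j$, and charge the seller a cost $\lambda(\vc)$ for item $j$. The following lemma says that the seller then earns no more than the monopoly profit, even if her losses are forgiven type by type.

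\begin{lemma}\label{lem:one}
Fix $i$, $j$ and a measurable function $\lambda(\vc)\in[0,\infty]$. Let
\[
L_{ij}(t_i)=P_i(t_i)-\sum_{k\ne j}t_{ik}\bar\pi_{ik}(t_i)-\E_{\vc}\big[\lambda(\vc)\,\pi_{ij}(t_i,\vc)\big].
\]
Then $\E_{t_i}[L_{ij}(t_i)^+]\le\E_{\vc}[g_{ij}(\lambda(\vc))]$.
\end{lemma}

\begin{proof}
Condition on $(t_{ik})_{k\ne j}$, which leaves the distribution of $s=t_{ij}$ unchanged. Write $z(s)=\bar\pi_{ij}(t_i)$ and $Q(s)=P_i(t_i)-\sum_{k\neq j}t_{ik}\bar\pi_{ik}(t_i)$.

We first bound the payment $Q(s)$. Define the convex function $U(w)=\max\{0,\sup_{s'}(wz(s')-Q(s'))\}$, where $s'$ ranges over the possible values of $t_{ij}$. By~\eqref{eq:ic}, each such value $s$ has $U(s)=sz(s)-Q(s)$, and $z(s)$ is a subgradient of $U$ at $s$. Extend $z$ to $[0,\infty)$ by subgradients of $U$. Then $z$ is nondecreasing, takes values in $[0,1]$, and satisfies $U(s)\ge\int_0^s z(w)\,dw$. With $\rho(y)=\inf\{w\ge0:z(w)\ge y\}$, we get
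\[
Q(s)\le\int_0^s\big(z(s)-z(w)\big)\,dw=\int_0^{z(s)}\rho(y)\,dy .
\]

Next we bound the cost. Let $\Lambda(y)=\inf\{x\ge 0:\Pr[\lambda(\vc)\le x]\ge y\}$ be the quantile function of $\lambda(\vc)$. Since $\pi_{ij}(t_i,\vc)\in[0,1]$ has mean $z(s)$ over $\vc$,
\[
\E_{\vc}[\lambda\,\pi_{ij}]=\int_0^\infty\E_{\vc}\big[\pi_{ij}\,\ind[\lambda>x]\big]\,dx
\ge\int_0^\infty\big(z(s)-\Pr[\lambda\le x]\big)^+dx=\int_0^{z(s)}\Lambda(y)\,dy .
\]

Subtract the two bounds. As $y\le z(s)$ implies $s\ge\rho(y)$,
\[
L_{ij}(t_i)^+\le\int_0^1\ind[s\ge\rho(y)]\,\big(\rho(y)-\Lambda(y)\big)^+dy,
\]
where the integrand is $0$ if $\rho(y)=\infty$. The expectation of the integrand over $s$ is at most $g_{ij}(\Lambda(y))$. Finally, $\int_0^1g_{ij}(\Lambda(y))\,dy=\E_{\vc}[g_{ij}(\lambda(\vc))]$.
\end{proof}

\subsection{The Benchmark}

For a nonnegative vector $a$, let $\rest(a)=\sum_ja_j-\max_ja_j$. The \emph{contribution} of item $j$ to the surplus of type $t_i$ in $M$ is
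\[
a_{ij}(t_i)=\E_{\vc}\big[\pi_{ij}(t_i,\vc)\,(t_{ij}-c_j)^+\big],
\]
and we write $a_i(t_i)=(a_{ij}(t_i))_{j\in[m]}$. The benchmark has free parameters, which we call \emph{surcharges}: bounded measurable functions $\mu_i(\vc)\ge0$ for the buyers and $\nu_j(\vc)\ge0$ for the items. We usually omit their argument.

\begin{theorem}\label{thm:benchmark}
For any surcharges, $\profit(M)\le\Top(\mu,\nu)+\Rest$, where
\[
\Top(\mu,\nu)=\E_{\vc}\Big[\sum_i\mu_i+\sum_j\nu_j+\sum_{i,j}g_{ij}(c_j+\mu_i+\nu_j)\Big],
\qquad
\Rest=\sum_i\E_{t_i}\big[\rest(a_i(t_i))\big].
\]
\end{theorem}

\begin{proof}
Define each $L_{ij}$ as in Lemma~\ref{lem:one}, with $\lambda=c_j+\mu_i+\nu_j$. Fix a type $t_i$ whose allocation has finite expected cost, and let $j$ maximize $a_{ij}(t_i)$. The profit from this type is
\begin{align*}
P_i(t_i)-\E_{\vc}[\vc\cdot\pi_i]
&=L_{ij}(t_i)+\E_{\vc}\big[(\mu_i+\nu_j)\pi_{ij}\big]+\sum_{k\ne j}\E_{\vc}\big[(t_{ik}-c_k)\pi_{ik}\big]\\
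&\le\sum_kL_{ik}(t_i)^++\E_{\vc}\Big[\mu_i+\sum_k\nu_k\pi_{ik}\Big]+\rest(a_i(t_i)).
\end{align*}
The final bound is trivial for a type with infinite expected cost. Take the expectation over $t_i$ and sum over $i$. Lemma~\ref{lem:one} bounds the first term, and~\eqref{eq:supply} bounds the total coefficient of each $\nu_k$ by $1$.
\end{proof}

\section{Warm-up: A Single Buyer}\label{sec:single}

In this section $n=1$ and we drop the index $i$. The following bounds imply Theorems~\ref{thm:single} and~\ref{thm:additive}.

\begin{theorem}\label{thm:single-bound}
For one constraint-additive buyer, $\opt\le2\cdot\ip+4\cdot\pb$. For one additive buyer, $\opt\le\ip+4\cdot\pb$.
\end{theorem}

\subsection{Bounding \Top}

\begin{lemma}\label{lem:top-single}
There is a surcharge $\mu$ with $\Top(\mu,0)\le2\cdot\ip$. If the buyer is additive, then $\Top(0,0)\le\ip$.
\end{lemma}

\begin{proof}
Fix $\vc$ and $\varepsilon\in(0,1)$. Let $\mu\in[0,G]$ be the unique solution of $\mu=\sum_jg_j(c_j+\mu)$, and put $\gamma_j=g_j(c_j+\mu)$. Then $\Top(\mu,0)=2\E_{\vc}[\mu]$. Post prices $p_j\ge c_j+\mu$ with $(p_j-c_j-\mu)\Pr[t_j>p_j]\ge(1-\varepsilon)\gamma_j$.

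Let $E_j$ be the event that $t_k\le p_k$ for all $k\ne j$. It is independent of $t_j$. If $E_j$ holds and $t_j>p_j$, the buyer takes $j$. If $E_j$ fails, she takes something. A sale of $j$ earns $\mu+(p_j-c_j-\mu)$, so the profit under $\vc$ is at least
\[
\mu\Pr[\text{she buys}]+(1-\varepsilon)\sum_j\gamma_j\Pr[E_j]
\ge(1-\varepsilon)\sum_j\gamma_j\big(\Pr[\text{she buys}]+\Pr[E_j]\big)\ge(1-\varepsilon)\mu .
\]
For an additive buyer, choose the prices in the same way with $\mu=0$. She takes $j$ whenever $t_j>p_j$, so the profit is at least $(1-\varepsilon)\sum_jg_j(c_j)$. In both cases, average over $\vc$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Bounding \Rest}

The next lemma is the main tool of the paper. Think of $V(t,S)$ as the buyer's value for the permits in $S$. The vector $b(t)$ may depend on the whole type in any way.

\begin{lemma}[Bundling lemma]\label{lem:bundle}
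Let $t=(t_1,\dots,t_m)$ have independent coordinates. Let $V(t,S)\ge0$ be nondecreasing in $S\subseteq[m]$ and depend on $t$ only through $(t_j)_{j\in S}$. Suppose that $b(t)\in[0,\infty)^m$ satisfies $\sum_{j\in S}b_j(t)\le V(t,S)$ for all $t$ and $S$. Then
\[
\E_t[\rest(b(t))]\le4B,\qquad\text{where } B=\sup_{\delta\ge0}\ \delta\Pr[V(t,[m])>\delta].
\]
\end{lemma}

\begin{proof}
Fix $x>0$ and put $q=\Pr[V(t,[m])>x]$. For $k\in[m]$, let $A_k$ be the event that $k$ is the first index with $V(t,\{1,\dots,k\})>x$. Let $A_k'$ be the event that $V(t,\{k+1,\dots,m\})>x$. These two events depend on disjoint sets of coordinates, so they are independent. By monotonicity, $\sum_k\Pr[A_k]=q$ and $\Pr[A_k']\le q$.

Suppose that $\rest(b(t))>2x$. Then $V(t,[m])>x$, so some $A_k$ occurs. For this $k$ we have $\sum_{j<k}b_j(t)\le x$, while $\sum_{j\ne k}b_j(t)\ge\rest(b(t))>2x$. Hence $\sum_{j>k}b_j(t)>x$, and $A_k'$ occurs too. Therefore
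\[
\Pr[\rest(b(t))>2x]\le\sum_k\Pr[A_k]\Pr[A_k']\le q^2\le\min\{1,B^2/x^2\}.
\]
Integrating gives $\E[\rest(b(t))]\le2\int_0^\infty\min\{1,B^2/x^2\}\,dx=4B$.
\end{proof}

\begin{lemma}\label{lem:rest-single}
$\Rest\le4\cdot\pb$.
\end{lemma}

\begin{proof}
When items are sold at cost, the permits in $S$ are worth
\[
V(t,S)=\E_{\vc}\Big[\max_{X\subseteq S,\,X\in\cF}\ \sum_{j\in X}(t_j-c_j)\Big].
\]
If $M$ allocates the set $Y$, then $\{j\in Y\cap S:t_j>c_j\}$ is a candidate for $X$. Hence $\sum_{j\in S}a_j(t)\le V(t,S)$. Permit bundling with fee $\delta$ earns at least $\delta\Pr[V(t,[m])>\delta]$. Apply Lemma~\ref{lem:bundle} with $b=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single-bound}]
Combine Theorem~\ref{thm:benchmark} with Lemmas~\ref{lem:top-single} and~\ref{lem:rest-single}, and take the supremum over $M$.
\end{proof}

\section{Multiple Constraint-Additive Buyers}\label{sec:multi}

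We now prove the following bound, which implies Theorem~\ref{thm:multi}.

\begin{theorem}\label{thm:multi-bound}
For any number of constraint-additive buyers,
\[
\opt\le3\cdot\sip+\tfrac{20}{3}\cdot\spb .
\]
\end{theorem}

\subsection{Bounding \Top}

A sale can now be blocked because the item is gone, so we place a surcharge on the items as well as on the buyers.

\begin{lemma}\label{lem:top-multi}
There are surcharges with $\Top(\mu,\nu)\le3\cdot\sip$.
\end{lemma}

\begin{proof}
Fix $\vc$ and $\varepsilon\in(0,1)$. Choose $(\mu,\nu)$ to solve
\begin{equation}\label{eq:fixed}
\mu_i=\sum_j\gamma_{ij},\qquad\nu_j=\sum_i\gamma_{ij},\qquad\text{where }\gamma_{ij}=g_{ij}(c_j+\mu_i+\nu_j).
\end{equation}
The right-hand sides define a continuous map of the cube $[0,G]^{n+m}$ into itself, and every such map has a fixed point by Brouwer's theorem.\footnote{All choices are measurable in $\vc$. If two solutions of~\eqref{eq:fixed} differ by $(\Delta\mu,\Delta\nu)$, then $\|\Delta\mu\|^2+\|\Delta\nu\|^2=\sum_{i,j}(\Delta\mu_i+\Delta\nu_j)\Delta\gamma_{ij}\le0$, because each $g_{ij}$ is nonincreasing. So the solution is unique, and by compactness it is continuous in the finite coordinates of $\vc$. Each finite price can be taken to be the first suitable rational in a fixed enumeration. The same applies in Lemma~\ref{lem:top-single}.} Thus $\Top(\mu,\nu)=3\E_{\vc}[\sum_{i,j}\gamma_{ij}]$. Put $\lambda_{ij}=c_j+\mu_i+\nu_j$, and post prices $p_{ij}\ge\lambda_{ij}$ with $(p_{ij}-\lambda_{ij})\Pr[t_{ij}>p_{ij}]\ge(1-\varepsilon)\gamma_{ij}$.

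Let $E_{ij}$ be the event that $j\in R_i$ and $t_{ik}\le p_{ik}$ for every other $k\in R_i$. It is independent of $t_{ij}$. If $E_{ij}$ holds and $t_{ij}>p_{ij}$, buyer $i$ takes $j$. If $E_{ij}$ fails, then $j$ has been sold or buyer $i$ takes something. A sale of $j$ to $i$ earns $\mu_i+\nu_j+(p_{ij}-\lambda_{ij})$. By~\eqref{eq:fixed}, the profit under $\vc$ is therefore at least
\begin{align*}
&\sum_i\mu_i\Pr[i\text{ buys}]+\sum_j\nu_j\Pr[j\text{ is sold}]+(1-\varepsilon)\sum_{i,j}\gamma_{ij}\Pr[E_{ij}]\\
&\qquad\ge(1-\varepsilon)\sum_{i,j}\gamma_{ij}\big(\Pr[i\text{ buys}]+\Pr[j\text{ is sold}]+\Pr[E_{ij}]\big)
\ \ge\ (1-\varepsilon)\sum_{i,j}\gamma_{ij}.
\end{align*}
Average over $\vc$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Bounding \Rest}

\begin{lemma}\label{lem:rest-multi}
$\Rest\le\frac{20}{3}\cdot\spb$.
\end{lemma}

\begin{proof}
We construct the item prices, then the fees, and then add up the two sources of profit.

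\medskip\noindent\emph{Item prices.}
Let $h_i(t_i)$ be the second-largest coordinate of $a_i(t_i)$, counted with multiplicity, or $0$ if $m=1$. Put $H=\sum_i\E[h_i]$. Since $a_{ij}\le t_{ij}$, independence gives
\[
\Pr[h_i>x]\le\sum_{j<k}\Pr[t_{ij}>x]\Pr[t_{ik}>x]\le G^2/x^2 ,
\]
so $H$ is finite. Moreover, $H\le\Rest\le(m-1)H$.

Choose $\theta_{ij}(t_i)\in[0,1]$ so that $\theta_{ij}a_{ij}=\min\{a_{ij},h_i\}$. Every buyer is offered item $j$ at the price $c_j+r_j(\vc)$, where
\[
r_j(\vc)=\frac15\sum_i\E_{t_i}\big[\theta_{ij}(t_i)\,\pi_{ij}(t_i,\vc)\,(t_{ij}-c_j)^+\big].
\]
Capping $a_i$ at $h_i$ replaces its largest coordinate by $h_i$ and leaves the others unchanged. Hence
\begin{equation}\label{eq:markups}
\sum_j\E_{\vc}[r_j(\vc)]=\frac15\sum_i\E_{t_i}\Big[\sum_j\min\{a_{ij},h_i\}\Big]=\frac{\Rest+H}{5}.
\end{equation}

\medskip\noindent\emph{Fees.}
Fix $\varepsilon>0$. We choose $\delta_1,\dots,\delta_n$ in order. The earlier fees determine the joint distribution of $(\vc,R_i)$, and this pair is independent of $t_i$. Buyer $i$ therefore values the permits in $S$ at
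\[
V_i(t_i,S)=\E_{\vc,R_i}\Big[\max_{X\subseteq S\cap R_i,\,X\in\cF_i}\ \sum_{j\in X}\big(t_{ij}-c_j-r_j(\vc)\big)\Big],
\]
and she pays the fee whenever $V_i(t_i,[m])>\delta_i$. The function $V_i$ is nondecreasing in $S$ and depends only on $(t_{ij})_{j\in S}$. Let $\alpha_{ij}(\vc)=\Pr[j\in R_i\mid\vc]$, and define
\[
b_{ij}(t_i)=\theta_{ij}(t_i)\,\E_{\vc}\big[\alpha_{ij}(\vc)\,\pi_{ij}(t_i,\vc)\,(t_{ij}-c_j-r_j(\vc))^+\big].
\]
Then $0\le b_{ij}\le\theta_{ij}a_{ij}\le h_i$.

We claim that $\sum_{j\in S}b_{ij}(t_i)\le V_i(t_i,S)$. Given $t_i$ and $\vc$, draw the set $Y$ that $M$ gives to buyer $i$, using fresh types for the other buyers so that $Y$ is conditionally independent of $R_i$. Because $\cF_i$ is downward closed, $\{j\in Y\cap S\cap R_i:t_{ij}>c_j+r_j(\vc)\}$ is a candidate for $X$. Its expected utility is $\sum_{j\in S}\E_{\vc}[\alpha_{ij}\pi_{ij}(t_{ij}-c_j-r_j)^+]$, and the claim follows from $\theta_{ij}\le1$.

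By Lemma~\ref{lem:bundle}, we can choose $\delta_i$ so that the expected fee paid by buyer $i$ is at least
\begin{equation}\label{eq:fee}
\frac14\E_{t_i}[\rest(b_i)]-\varepsilon\ \ge\ \frac14\sum_j\E_{t_i}[b_{ij}]-\frac14\E_{t_i}[h_i]-\varepsilon .
\end{equation}

\medskip\noindent\emph{Total profit.}
Let $\alpha_j(\vc)$ be the probability, given $\vc$, that item $j$ is never sold in the resulting mechanism. Then $\alpha_{ij}\ge\alpha_j$ for every $i$. Using $(t_{ij}-c_j-r_j)^+\ge(t_{ij}-c_j)^+-r_j$, the definition of $r_j$, and~\eqref{eq:supply}, we obtain
\[
\sum_i\E_{t_i}[b_{ij}]
\ge\E_{\vc}\Big[\alpha_j\sum_i\E_{t_i}\big[\theta_{ij}\pi_{ij}\big((t_{ij}-c_j)^+-r_j\big)\big]\Big]
\ge\E_{\vc}\big[\alpha_j(5r_j-r_j)\big]=4\E_{\vc}[\alpha_jr_j].
\]
By~\eqref{eq:fee}, the fees total at least $\sum_j\E_{\vc}[\alpha_jr_j]-H/4-n\varepsilon$. The item sales earn a profit of $\sum_j\E_{\vc}[(1-\alpha_j)r_j]$. Adding the two and applying~\eqref{eq:markups} and $H\le\Rest$ gives
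\[
\spb\ \ge\ \frac{\Rest+H}{5}-\frac H4-n\varepsilon\ \ge\ \frac3{20}\,\Rest-n\varepsilon .
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi-bound}]
Combine Theorem~\ref{thm:benchmark} with Lemmas~\ref{lem:top-multi} and~\ref{lem:rest-multi}, and take the supremum over $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BILW14}
Moshe Babaioff, Nicole Immorlica, Brendan Lucier, and S.~Matthew Weinberg.
\newblock A simple and approximately optimal mechanism for an additive buyer.
\newblock In {\em FOCS}, 2014.

\bibitem{CDW16}
Yang Cai, Nikhil~R. Devanur, and S.~Matthew Weinberg.
\newblock A duality based unified approach to Bayesian mechanism design.
\newblock In {\em STOC}, 2016.

\bibitem{CZ17}
Yang Cai and Mingfei Zhao.
\newblock Simple mechanisms for subadditive buyers via duality.
\newblock In {\em STOC}, 2017.

\bibitem{CZ19}
Yang Cai and Mingfei Zhao.
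\newblock Simple mechanisms for profit maximization in multi-item auctions.
\newblock arXiv:1906.09305, 2019.

\bibitem{CHMS10}
Shuchi Chawla, Jason~D. Hartline, David~L. Malec, and Balasubramanian Sivan.
\newblock Multi-parameter mechanism design and sequential posted pricing.
\newblock In {\em STOC}, 2010.

\bibitem{CM16}
Shuchi Chawla and J.~Benjamin Miller.
\newblock Mechanism design for subadditive agents via an ex-ante relaxation.
\newblock In {\em EC}, 2016.

\bibitem{DPT16}
Constantinos Daskalakis, Christos Papadimitriou, and Christos Tzamos.
\newblock Does information revelation improve revenue?
\newblock In {\em EC}, 2016.

\bibitem{FGL15}
Michal Feldman, Nick Gravin, and Brendan Lucier.
\newblock Combinatorial auctions via posted prices.
\newblock In {\em SODA}, 2015.

\bibitem{FSZ16}
Moran Feldman, Ola Svensson, and Rico Zenklusen.
\newblock Online contention resolution schemes.
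\newblock In {\em SODA}, 2016.

\bibitem{GH26}
Yiannis Giannakopoulos and Johannes Hahn.
\newblock On the power of determinism in multi-item auctions.
\newblock arXiv:2609.35711, 2026.

\bibitem{GW19}
Nick Gravin and Hongao Wang.
\newblock Prophet inequality for bipartite matching: Merits of being simple and non adaptive.
\newblock In {\em EC}, 2019. arXiv:1902.06243.

\bibitem{HN17}
Sergiu Hart and Noam Nisan.
\newblock Approximate revenue maximization with multiple items.
\newblock {\em Journal of Economic Theory}, 172:313--347, 2017.

\bibitem{HJ74}
J{\o}rgen Hoffmann-J{\o}rgensen.
\newblock Sums of independent Banach space valued random variables.
\newblock {\em Studia Mathematica}, 52:159--186, 1974.

\bibitem{Huang26}
Yichen Huang.
\newblock A Bulow--Klemperer theorem for bundling and improved approximation bounds for simple auctions.
\newblock arXiv:2610.24973, 2026.

\bibitem{LY13}
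Xinye Li and Andrew Chi-Chih Yao.
\newblock On revenue maximization for selling multiple independently distributed items.
\newblock {\em Proceedings of the National Academy of Sciences}, 110(28):11232--11237, 2013.

\bibitem{Mye81}
Roger~B. Myerson.
\newblock Optimal auction design.
\newblock {\em Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem{RW15}
Aviad Rubinstein and S.~Matthew Weinberg.
\newblock Simple mechanisms for a subadditive buyer and applications to revenue monotonicity.
\newblock In {\em EC}, 2015.

\bibitem{SC84}
Ester Samuel-Cahn.
\newblock Comparison of threshold stop rules and maximum for independent nonnegative random variables.
\newblock {\em Annals of Probability}, 12(4):1213--1216, 1984.

\bibitem{Sch03}
Gideon Schechtman.
\newblock Concentration, results and applications.
\newblock In {\em Handbook of the Geometry of Banach Spaces}, volume~2, pages 1603--1634, 2003.

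\bibitem{Yil99}
Okan Yilankaya.
\newblock A note on the seller's optimal mechanism in bilateral trade with two-sided incomplete information.
\newblock {\em Journal of Economic Theory}, 87(1):267--271, 1999.

\end{thebibliography}

\end{document}
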